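\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cj}{\overline}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diag}{\operatorname{diag}}

\title{Bergman polynomials for weights that are analytic\\ near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be bounded by an analytic Jordan curve, and let $(p_n)$ be orthonormal for a measure on $G$ that has a positive real-analytic density near $\partial G$ and is arbitrary elsewhere. A power of the distance to $\partial G$ is allowed as a factor. We represent $p_n$ by a contour integral of the reproducing kernel whose correction term has a complete expansion in $1/n$ with exponentially small remainder. This extends and sharpens a theorem of Mi\~na-D\'iaz. The corresponding expansion of $p_n$ holds in a fixed neighborhood of $\cj\C\setminus G$, as Hedenmalm and Wennman expected. It holds, in fact, in a maximal domain whose boundary consists of limit points of zeros. Conversely, either expansion forces the density to be real-analytic near $\partial G$. For densities that are only H\"older continuous, we find the sharp order of the correction term.
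\end{abstract}

\section{Introduction}

Let $G$ be the interior of an analytic Jordan curve. We write $\D$ and $\T$ for the unit disk and circle, and $\sigma$ for $\pi^{-1}$ times planar Lebesgue measure. Let $\psi$ map $|\zeta|>1$ conformally onto the exterior of $\cj G$, with $\psi(\infty)=\infty$ and $\psi'(\infty)>0$. This map is univalent in $|\zeta|>\rho_0$ for some $\rho_0<1$, and we call its inverse $\phi$. For $r>\rho_0$, the curve $L_r$ is the image of $|\zeta|=r$ under $\psi$, and $G_r$ is its interior. We set $G_\infty=\C$.

Throughout, $\mu$ is a finite positive measure with infinite support contained in $\cj G$. Its Bergman polynomials
\[
p_n(z)=\gamma_nz^n+\cdots,\qquad \gamma_n>0,
\]
are orthonormal for $\langle f_1,f_2\rangle=\int f_1\cj{f_2}\,d\mu$. We study their behavior as $n\to\infty$ for two classes of measures.
\begin{itemize}
\item For $\beta>-1$, we write $\mu\in\cA_\beta$ if, in some neighborhood of $\partial G$,
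\[
d\mu=1_G\,(1-|\phi|^2)^\beta\,w\,d\sigma
\]
with $w$ positive and real-analytic in that neighborhood.
\item For $0<\alpha\le1$, we write $\mu\in\cL_\alpha$ if the same holds with $\beta=0$ and with $w$ positive and H\"older continuous of order $\alpha$.
\end{itemize}
Nothing is assumed away from $\partial G$, where $\mu$ may have holes, atoms or a singular part. In both cases the analytic functions in $G$ that belong to $L^2(\mu)$ form a Hilbert space $A^2_\mu$ with a reproducing kernel $K(z,y)$.

Our starting point is a theorem of Mi\~na-D\'iaz \cite[Thm.~2.1]{MD23}. It concerns $G=\D$ and $d\mu=w\,d\sigma$, where
\begin{equation}\label{MDweight}
w(z)=|v(z)|^2\prod_{k}\left|\frac{z-a_k}{1-\cj a_kz}\right|^{m_k},\qquad |a_k|<1,\quad m_k\in(-2,\infty)\setminus\{0\},
\end{equation}
the product is finite, and $v$ is analytic and zero-free on $\cj\D$ with $v(0)>0$. Let $1/\rho_w$ be the radius of convergence of the Maclaurin series of $v(z)^{-1}\prod_k(1-\cj a_kz)^{-1}$. The theorem gives functions $H_n$, analytic in $\D$, with $H_n(0)=0$ and $H_n=O(1/n)$ locally uniformly, such that
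\begin{equation}\label{MDformula}
v(0)\gamma_np_n(z)=\frac1{2\pi i}\int_{|\zeta|=r}K(z,1/\cj\zeta)\,v(\zeta)\zeta^{n-1}(1+H_n(\zeta))\,d\zeta
\end{equation}
for $\max\{|z|,\rho_w\}<r<1$. Its proof uses a structural formula for $K$ that is special to \eqref{MDweight}.

We extend \eqref{MDformula} to every $G$ and every $\mu\in\cA_\beta$. We also replace the bound $O(1/n)$ by a complete expansion, valid beyond the closed disk, with exponentially small remainder (Theorem \ref{main}). The accompanying expansion of $p_n$ holds on the largest domain permitted by its $n$th root growth (Theorem \ref{maximal}). The hypothesis $\mu\in\cA_\beta$ is necessary as well as sufficient (Theorem \ref{converse}). If one asks only for $H_n=O(1/n)$, a Lipschitz density is enough (Theorem \ref{holder}).

The closest earlier result on complete expansions is due to Hedenmalm and Wennman \cite{HW}. For continuous weights in $\cA_0$, they expand $p_n$ to any fixed order at points within distance $O(n^{-1}\log n)$ of $\C\setminus G$. In \cite[\S1.5]{HW} they suggest that the error should be exponentially small in a fixed neighborhood of $\C\setminus G$, so that the zeros would stay away from $\partial G$. Theorem \ref{main} proves this. For varying weights $e^{-2mQ}$ on the plane, the analogous statement was recently obtained in the addendum \cite{Add} to \cite{Hed}; see also \cite{GW}. That setting is different from the present one, in which the measure is fixed and has a hard edge.

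For area measure, Carleman's formula \cite{Car} has an exponentially small error. In that case an integral representation was found in \cite{MD08}, and the maximal domain of validity in \cite{DM}. Certain disks with circular holes are treated in \cite{HM}. The model on the unit circle for such representations is \cite{MMS}, and the model for our converse is the theorem of Nevai and Totik \cite{NT}. For H\"older weights with $\alpha<1$, Suetin \cite{Sue74} proved exterior asymptotics with error $O((n^{-1}\log n)^{\alpha/2})$. H\"ubner \cite{Hub} improved this to $O(n^{-\alpha'})$ for every $\alpha'<\alpha$, and he also allows nonanalytic boundaries, which we do not. Theorem \ref{holder} reaches the endpoint $\alpha'=\alpha$.

Our proofs identify $H_n$ with a normalized Cauchy transform of $p_n$ and study the triangular factors of the Gram matrix of the Faber polynomials. Such factors were used for area measure in \cite{BS}. The preservation of off-diagonal decay under inversion is a known principle \cite{DMS,Jaf}, and the truncation of factorially divergent series is standard in analytic microlocal analysis \cite{Sjo}. Lemma \ref{propagation} combines interpolation with the two-constants theorem, as is done in the theory of separately analytic functions \cite{Sic}.

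\section{Statement of results}

The letters $C$ and $c$ denote positive constants that may change from line to line. We write $\|\cdot\|_E$ for the supremum norm on $E$, and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$.

\begin{definition}
A sequence of functions $X_n$ has the \emph{analytic expansion} $X_n\simeq\sum_{j\ge0}x_jn^{-j}$ on a set $E$ if there is a constant $C$ such that
\begin{equation}\label{gevrey}
\Big\|X_n-\sum_{j<k}x_jn^{-j}\Big\|_E\le C^{k+1}k!\,n^{-k},\qquad n\ge1,\quad k\ge0.
\end{equation}
\end{definition}

This is a Gevrey expansion of order one. It implies $\|x_j\|_E\le C^{j+1}j!$, and for each sufficiently small $\delta>0$ there is $c>0$ such that
\begin{equation}\label{truncation}
X_n=\sum_{j<\lfloor\delta n\rfloor}x_jn^{-j}+O(e^{-cn})\quad\text{uniformly on }E.
\end{equation}
Since $e^{-cn}\le k!\,(cn)^{-k}$, adding $O(e^{-cn})$ to $X_n$ does not affect the expansion. In particular, finitely many $X_n$ may be replaced by other bounded functions.

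For $\mu$ in $\cA_\beta$ or $\cL_\alpha$, put $\widetilde w=|\psi'|^2\,w\circ\psi$. Let $v$ be the outer function in $\D$ with $|v|^2=\widetilde w$ on $\T$ and $v(0)>0$. When $\mu\in\cA_\beta$, it is analytic and zero-free on $\cj\D$. Define
\[
v^*(\zeta)=\frac1{\cj{v(1/\cj\zeta)}},\qquad \lambda_n=v(0)\psi'(\infty)^n\gamma_n,\qquad
\kappa_n=\Big(\frac{n^{\beta+1}}{\Gamma(\beta+1)}\Big)^{1/2}\quad(n\ge1),
\]
and $\kappa_0=1$. Define also
\[
\tau_z=\limsup_{n\to\infty}|p_n(z)|^{1/n},\qquad
\cC_n(y)=\int\frac{\cj{p_n(t)}}{y-t}\,d\mu(t)\quad(y\notin\cj G).
\]
By orthogonality, $\cC_n(y)\sim\gamma_n^{-1}y^{-n-1}$ at infinity. Hence the relation
\begin{equation}\label{defH}
v(\zeta)\zeta^{n+1}(1+H_n(\zeta))=\lambda_n\,\cj{\psi'(1/\cj\zeta)\,\cC_n(\psi(1/\cj\zeta))}
\end{equation}
defines an analytic function $H_n$ in $\D$ with $H_n(0)=0$.

\begin{theorem}\label{main}
Let $\mu\in\cA_\beta$. There is $\rho\in(\rho_0,1)$ for which the following hold.
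\begin{enumerate}
\item[i)] Each $H_n$ continues analytically to $|\zeta|\le1/\rho$, and on that disk
\[
H_n\simeq\sum_{j\ge1}h_jn^{-j}.
\]
\item[ii)] For every $z\in G$ we have $\tau_z<1$, and $K(\cdot,z)$ continues analytically to $G_{1/\tau_z}$ but to no larger $G_r$. For $\tau_z<r<1$ and $n\ge0$,
\begin{equation}\label{mainformula}
\lambda_np_n(z)=\frac1{2\pi i}\int_{|\zeta|=r}K\big(z,\psi(1/\cj\zeta)\big)\,v(\zeta)\zeta^{n-1}(1+H_n(\zeta))\,d\zeta.
\end{equation}
\item[iii)] On $\cj\C\setminus G_\rho$,
\begin{equation}\label{exterior}
\frac{p_n}{\kappa_n\phi^n}\simeq\sum_{j\ge0}b_jn^{-j},\qquad b_0=v^*\circ\phi .
\end{equation}
In particular, all zeros of $p_n$ lie in $G_\rho$ when $n$ is large.
\end{enumerate}
The first correction term is
\begin{equation}\label{h1}
h_1(\zeta)=-\frac{\beta+1}2\sum_{\ell\ge1}u_\ell\zeta^\ell,\quad\text{where}\quad
\sum_{\ell\in\mathbb Z}u_\ell e^{i\ell\theta}=\frac{\partial}{\partial r}\log\big(|v^*|^2\widetilde w\big)(re^{i\theta})\Big|_{r=1}.
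\end{equation}
\end{theorem}

At $\infty$, \eqref{exterior} gives an analytic expansion of $\lambda_n/\kappa_n$ with leading term $1$. If $H_n$ is replaced in \eqref{mainformula} by its truncated expansion \eqref{truncation}, the integral changes by $O(r^ne^{-cn})$, with $c$ independent of $z$ and $r$. When $\tau_z>0$ and $r$ is close to $\tau_z$, this is exponentially small compared with $\tau_z^n$.

We next determine how far \eqref{exterior} extends. Call a domain $\Omega\supset\cj\C\setminus G$ \emph{admissible} if $\phi$ has a single-valued, zero-free analytic continuation to $\Omega\setminus\{\infty\}$ that satisfies $\tau_z\le|\phi(z)|$ for all $z\in\Omega\cap G$. By part ii), this condition can be read off from the kernel. It is clearly necessary for $p_n/(\kappa_n\phi^n)$ to be bounded at each point of $\Omega$.

\begin{theorem}\label{maximal}
Let $\mu\in\cA_\beta$. There is a largest admissible domain $\Omega_\mu$. The coefficients $b_j$ continue analytically to $\Omega_\mu$, and \eqref{exterior} holds on every compact subset of $\Omega_\mu$. Every neighborhood of every point of $\partial\Omega_\mu$ contains zeros of infinitely many $p_n$.
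\end{theorem}

The class $\cA_\beta$ cannot be enlarged in these statements.

\begin{theorem}\label{converse}
Let $\beta>-1$, and let $\mu$ be any finite positive measure with infinite support in $\cj G$. The following are equivalent.
\begin{enumerate}
\item[a)] $\mu\in\cA_\beta$.
\item[b)] For some $\rho<1$, the functions $p_n/(\kappa_n\phi^n)$ have an analytic expansion on $\cj\C\setminus G_\rho$ whose leading term has no zeros in $\cj\C\setminus G$.
\item[c)] For some $\rho<1$, the functions $\kappa_n\phi^{n+1}\cC_n$, $n\ge0$, continue analytically to $\cj\C\setminus G_\rho$, and have there an analytic expansion whose leading term has no zeros in $\cj\C\setminus G$.
\end{enumerate}
\end{theorem}

Without analyticity the kernel need not continue across $\partial G$, and the contour integral is taken as a limit.

\begin{theorem}\label{holder}
Let $\mu\in\cL_\alpha$, $0<\alpha\le1$. Then
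\[
H_n=O(n^{-\alpha}),\qquad \frac{p_n}{\sqrt n\,\phi^n}=v^*\circ\phi+O(n^{-\alpha}),
\]
uniformly on compact subsets of $\D$ and of $\cj\C\setminus\cj G$, respectively. For $z\in G$,
\begin{equation}\label{abel}
\lambda_np_n(z)=\lim_{r\to1^-}\frac1{2\pi i}\int_{|\zeta|=r}K(z,\psi(\zeta))\,v(\zeta)\zeta^{n-1}(1+H_n(\zeta))\,d\zeta.
\end{equation}
For each $\alpha$ there is a measure in $\cL_\alpha$ for which $H_n'(0)$ has exact order $n^{-\alpha}$.
\end{theorem}

\section{Examples}

In this section $G=\D$, so that $\phi(z)=z$.

\subsection{The weights \eqref{MDweight}}

These weights belong to $\cA_0$, and \eqref{mainformula} has the form \eqref{MDformula}. On $\T$, the radial derivative in \eqref{h1} equals
\[
4\operatorname{Re}\frac{\zeta v'(\zeta)}{v(\zeta)}+\sum_km_k\Big(1+2\operatorname{Re}\frac{\cj a_k\zeta}{1-\cj a_k\zeta}\Big).
\]
Therefore, uniformly on $\cj\D$,
\[
H_n(\zeta)=-\frac{\zeta}{n}\Big(\frac{v'(\zeta)}{v(\zeta)}+\frac12\sum_k\frac{m_k\cj a_k}{1-\cj a_k\zeta}\Big)+O(n^{-2}).
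\]
So $H_n$ has exact order $1/n$ unless $w$ is a constant multiple of $\prod_k|z-a_k|^{m_k}$. In that exceptional case $H_n$ is exponentially small. Indeed, $|v^*|^2w$ is then radial near $\T$, so \eqref{gram} below gives $\langle F_k,F_j\rangle=O(e^{-c(j+k)})$ for $j\ne k$, and the claim follows from \eqref{HFaber}.

By \cite[Cor.~2.2 and Prop.~4.1]{MD23}, we have $p_n(z)/(\sqrt n z^n)\to v^*(z)$ for $|z|>\rho_w$, and $\tau_z=\max\{|z|,\rho_w\}$ for all but finitely many $z\in\D$. Hence $\Omega_\mu=\{|z|>\rho_w\}$. The complete expansion thus holds in the whole region where \cite{MD23} gives the leading term.

\subsection{Sharpness}

The expansions diverge in general. For $w=1/(2-|z|^2)$,
\[
\gamma_n^{-2}=\int_0^\infty\frac{e^{-ns}\,ds}{2e^s-1}.
\]
Because of the pole at $s=-\log2$, the coefficients of its expansion in $1/n$ grow like $j!/(\log2)^j$.

The remainder in \eqref{truncation} is in general no better than exponentially small. For area measure on $\D$ plus a unit mass at $a\in\D$, minimizing over monic polynomials gives
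\[
\gamma_n^{-2}=\frac1{n+1}+\frac{|a|^{2n}}{1+\sum_{k<n}(k+1)|a|^{2k}}.
\]

The leading term in Theorem \ref{converse} b) must be assumed zero-free. Let $d\mu=(1-|z|^2)^\beta|1-z|^{-2}d\sigma$ with $\beta>0$. Then $\langle z^j,z^k\rangle=\int_0^1t^{\max\{j,k\}}(1-t)^{\beta-1}dt$, and so for $n\ge1$
\[
p_n(z)=\gamma_nz^{n-1}\Big(z-\frac n{n+\beta}\Big),\qquad
\gamma_n^{-2}=\frac{\Gamma(\beta+1)\,n!}{(n+\beta)\Gamma(n+\beta+1)}.
\]
Thus $p_n/(\kappa_nz^n)$ has an analytic expansion with leading term $1-1/z$, although $\mu\notin\cA_\beta$.

\section{Reproducing kernel}

In this section $\mu$ belongs to $\cA_\beta$ or to $\cL_\alpha$. Apply the mean value inequality on small disks near $\partial G$, and then the maximum principle. This gives, for each compact $E\subset G$,
\begin{equation}\label{pointeval}
\|f\|_E\le C_E\|f\|_\mu,\qquad f\in A^2_\mu .
\end{equation}
The same argument shows that $\|f\|_\mu^2$ is comparable to $\int_G|f|^2(1-|\varphi|^2)^\beta d\sigma$, where $\varphi$ is a conformal map of $G$ onto $\D$. The map $\varphi$ is univalent in a neighborhood of $\cj G$. Polynomials are dense in the standard weighted Bergman spaces of $\D$, so polynomials in $\varphi$ are dense in $A^2_\mu$. By Runge's theorem, so are polynomials in $z$. Consequently
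\begin{equation}\label{kernel}
K(y,z)=\sum_{n\ge0}p_n(y)\cj{p_n(z)}.
\end{equation}
By \eqref{pointeval} and the maximum principle for $p_n/\phi^n$,
\begin{equation}\label{growth}
\|p_n\|_{\cj G_t}\le C_r(t/r)^n,\qquad \rho_0<r<1\le t.
\end{equation}

\begin{proposition}\label{representation}
Let $z\in G$ and suppose that $\tau_z<1$. Then the remaining assertions of Theorem \ref{main} ii) hold at $z$.
\end{proposition}

\begin{proof}
By \eqref{growth}, the series \eqref{kernel} converges locally uniformly for $y\in G_{1/\tau_z}$. Conversely, suppose that $K(\cdot,z)$ is analytic on $\cj G_t$ with $t>1$. By the Bernstein--Walsh theorem it is within $O(t^{-n})$, on $\cj G$, of a polynomial of degree less than $n$. Then $\cj{p_n(z)}=\langle K(\cdot,z),p_n\rangle=O(t^{-n})$, and so $t\le1/\tau_z$.

For $\tau_z<r<1$, Cauchy's formula and Fubini's theorem give
\[
\cj{p_n(z)}=\frac1{2\pi i}\int_{L_{1/r}}K(y,z)\cC_n(y)\,dy
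=\int_0^{2\pi}K(\psi(\xi),z)\,\xi\psi'(\xi)\cC_n(\psi(\xi))\,\frac{d\theta}{2\pi},
\]
where $\xi=e^{i\theta}/r$. Put $\zeta=1/\cj\xi$, take conjugates, and use \eqref{defH}. The result is \eqref{mainformula}.
\end{proof}

\section{Preliminary results}

\subsection{Faber polynomials}

Let $\rho_0<\rho_1<1$, and let $g$ be analytic and zero-free on $\rho_1\le|\zeta|\le\infty$, with $g(\infty)>0$. Let $F_n$ be the polynomial part of $\phi^n\,g\circ\phi$ at infinity. We use three standard consequences of Cauchy's formula; see \cite{Sue98}. First,
\begin{equation}\label{faber}
F_n(\psi(\zeta))=g(\zeta)\big(\zeta^n+E_n(\zeta)\big),\qquad E_n(\infty)=0,
\end{equation}
where $E_n$ is analytic in $|\zeta|>\rho_1$ and $E_n=O(\rho_1^n)$ uniformly on $|\zeta|\ge r$, for each $r>\rho_1$. Hence $\|F_n\|_{\cj G_r}=O(r^n)$ for such $r$. Second, a function $f$ analytic in $G_t$, $t>\rho_1$, has the locally uniformly convergent expansion
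\begin{equation}\label{faberseries}
f=\sum_{k\ge0}c_k(f)F_k,\qquad c_k(f)=\frac1{2\pi i}\int_{|\zeta|=r}\frac{f(\psi(\zeta))}{g(\zeta)}\frac{d\zeta}{\zeta^{k+1}}\quad(\rho_1<r<t).
\end{equation}
Third, $g(\xi)\psi'(\xi)/(\psi(\xi)-y)=\sum_kF_k(y)\xi^{-k-1}$ for $y\in\cj G$ and $|\xi|>1$. Therefore
\begin{equation}\label{generating}
g(\xi)\psi'(\xi)\cC_n(\psi(\xi))=\sum_{k\ge n}\langle F_k,p_n\rangle\xi^{-k-1}.
\end{equation}
When $\mu\in\cA_\beta$ and $g=v^*$, this and \eqref{defH} give
\begin{equation}\label{HFaber}
1+H_n(\zeta)=\lambda_n\sum_{\ell\ge0}\langle p_n,F_{n+\ell}\rangle\zeta^\ell,\qquad \lambda_n=c_n(p_n).
\end{equation}

\subsection{Propagation of analytic expansions}

Suppose that \eqref{gevrey} holds with the constant $C_0\ge1$. For large $N$, let $f_N(\nu)=\sum_{j<k}x_j\nu^{-j}$ with $k=\lfloor N/(2C_0)\rfloor$. Since $j!\le j^j$, we have on $E$
\begin{equation}\label{models}
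|f_N(\nu)-x_0|\le \frac C{|\nu|}\quad(|\nu|>N),\qquad |X_n-f_N(n)|\le Ce^{-cN}\quad(n>N).
\end{equation}
The next lemma reverses this implication. It also carries an expansion from a small disk to any domain in which the sequence grows subexponentially.

\begin{lemma}\label{propagation}
Let $X_n$ be analytic in a domain $\Omega\subset\cj\C$, with $\limsup_n\|X_n\|_E^{1/n}\le1$ for every compact $E\subset\Omega$. Let $U\subset\Omega$ be a closed disk and let $m\ge1$. Suppose that for every large $M$ there is a function $f_M(\nu,z)$, $z\in U$, analytic in $mM<|\nu|\le\infty$, such that
\[
|f_M(\nu,z)|\le C,\qquad |X_n(z)-f_M(n,z)|\le Ce^{-cM}\quad(n>mM),
\]
with $C$ and $c$ independent of $M$. Then $X_n$ has an analytic expansion on every compact subset of $\Omega$, with coefficients analytic in $\Omega$.
\end{lemma}

\begin{proof}
Replacing $M$ by $\lfloor M/m\rfloor$, we may assume $m=1$. Fix a compact $E\subset\Omega$. By the two-constants theorem there are a compact $E'\subset\Omega$ and $\omega\in(0,1)$ such that
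\begin{equation}\label{twoconstants}
\|f\|_E\le\|f\|_U^{\omega}\,\|f\|_{E'}^{1-\omega}
\end{equation}
for all $f$ analytic in $\Omega$. Choose $\epsilon\in(0,1/4)$ with $(50\epsilon)^\omega100^{1-\omega}\le1/2$. Then choose a positive integer $d$ with $e^{-c\epsilon d}\le\epsilon$, where $c$ is the constant in the hypothesis. The constants below may depend on these choices.

For large $N$, put $k=\lfloor N/d\rfloor$ and $n_i=N+id$ for $0\le i\le k$. Let $Q_N(x,z)$ be the polynomial in $x$ of degree at most $k$ with $Q_N(1/n_i,z)=X_{n_i}(z)$ for all $i$. We have $|1/n_i-1/n_j|\ge d|i-j|/(4N^2)$. So on $|x|\le1/N$ the Lebesgue function of these nodes is at most
\begin{equation}\label{lebesgue}
\sum_{i=0}^k\frac{(8N/d)^k}{i!\,(k-i)!}\le\frac{16^k(k+1)^k}{k!}\le e\cdot50^k.
\end{equation}
The growth hypothesis gives $\|X_{n_i}\|_{E'}\le C2^k$. Thus $S_N=Q_{N+1}-Q_N$ satisfies
\[
|S_N(x,z)|\le C\,100^k,\qquad |x|\le1/(N+1),\quad z\in E'.
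\]

Now fix $z\in U$ and let $M=\lceil\epsilon N\rceil$. Let $P$ be the Taylor polynomial of degree $k$ of $x\mapsto f_M(1/x,z)$ at $0$. By Cauchy's estimates, for $n\ge N$,
\[
|X_n(z)-P(1/n)|\le Ce^{-c\epsilon N}+C(\epsilon+1/N)^{k+1}\le C\epsilon^k.
\]
The interpolation schemes for $N$ and for $N+1$ both reproduce $P$. So \eqref{lebesgue} gives $|S_N(x,z)|\le C(50\epsilon)^k$ for $|x|\le1/(N+1)$ and $z\in U$. Applying \eqref{twoconstants} for each fixed $x$, we get
\begin{equation}\label{SN}
|S_N(x,z)|\le C2^{-k}\le Ce^{-c'N},\qquad |x|\le1/(N+1),\quad z\in E,
\end{equation}
for some $c'>0$ and all $N\ge N_0$. Put $S_{N_0-1}=Q_{N_0}$ and enlarge $C$ so that \eqref{SN} covers this index too. For $n\ge N_0$,
\[
X_n=Q_n(1/n,\cdot)=\sum_{N_0-1\le N<n}S_N(1/n,\cdot).
\]

Write $S_N=\sum_js_{N,j}x^j$. Then $\|s_{N,j}\|_E\le Ce^{-c'N}(N+1)^j$, so we may define $x_j=\sum_Ns_{N,j}$. Fix $l\ge0$. For $N<n$, the maximum principle applied to $x^{-l}(S_N-\sum_{j<l}s_{N,j}x^j)$ gives
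\[
\Big\|S_N(1/n,\cdot)-\sum_{j<l}s_{N,j}n^{-j}\Big\|_E\le C(l+1)e^{-c'N}\Big(\frac{N+1}n\Big)^l.
\]
For $N\ge n$, the same bound holds for $\sum_{j<l}\|s_{N,j}\|_En^{-j}$. Since $\sum_Ne^{-c'N}(N+1)^l\le C^{l+1}l!$, summing over $N$ proves \eqref{gevrey}. Finally, $x_l$ is the uniform limit of $n^l(X_n-\sum_{j<l}x_jn^{-j})$. By induction it is independent of $E$ and analytic in $\Omega$.
\end{proof}

\subsection{A class of matrices}

For a matrix $A=(A_{jk})_{j,k\ge0}$, set
\[
\widehat A_n(\zeta)=\sum_{\ell\ge-n}A_{n+\ell,n}\zeta^\ell,\qquad A^{[n]}=(A_{jk})_{0\le j,k\le n}.
\]
We write $A\in\cS$ if all the $\widehat A_n$, $n\ge0$, converge in a fixed annulus around $\T$ and have there an analytic expansion with leading term $1$. The coefficient of $1/n$ in that expansion is denoted by $\chi_A$. Let $D=\diag(\kappa_n)$.

\begin{lemma}\label{criterion}
We have $A\in\cS$ if and only if the following hold for some $C,c>0$ and $m\ge1$.
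\begin{enumerate}
\item[(S1)] $|A_{n+\ell,n}-\delta_{\ell0}|\le Ce^{-c|\ell|}/(n+1)$ for all $n\ge0$ and $\ell\ge-n$.
\item[(S2)] For every large $N$ there are functions $a_{N,\ell}$, $|\ell|\le N$, analytic in $mN<|\nu|\le\infty$, such that
\[
|a_{N,\ell}(\nu)-\delta_{\ell0}|\le \frac{Ce^{-c|\ell|}}{|\nu|},\qquad |A_{n+\ell,n}-a_{N,\ell}(n)|\le Ce^{-cN}\quad(n>mN).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\in\cS$. Take Laurent coefficients in \eqref{gevrey} with $k=1$ to get (S1), and in \eqref{models} to get (S2). Conversely, (S1) shows that the $\widehat A_n$ are uniformly bounded and tend to $1$ in the annulus $|\log|\zeta||<c/2$. There Lemma \ref{propagation} applies with $f_M(\nu,\zeta)=\sum_{|\ell|\le M}a_{M,\ell}(\nu)\zeta^\ell$.
\end{proof}

\begin{lemma}\label{algebra}
If $A,B\in\cS$, then $AB$, $A^*$, $DAD^{-1}$ and $D^{-1}AD$ belong to $\cS$. Moreover,
\[
\chi_{AB}=\chi_A+\chi_B,\qquad \chi_{A^*}=\cj{\chi_A}\ \text{ on }\T,\qquad \chi_{D^{\pm1}AD^{\mp1}}=\chi_A.
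\]
If all $A_{nn}$ are positive, then $\diag(A_{nn}^t)\in\cS$ for every real $t$.
\end{lemma}

\begin{proof}
The ratio of $n+1$ and $n+\ell+1$, in either order, is at most $1+|\ell|$. So each operation preserves (S1), with a smaller $c$. Also, the $(n+\ell,n)$ entry of $(A-I)(B-I)$ is $O(e^{-c|\ell|}(n+1)^{-2})$. The formulas for $\chi$ follow by multiplying the off-identity part of each entry by $n$ and letting $n\to\infty$ with $\ell$ fixed.

Let $a_{N,\ell}$ and $b_{N,\ell}$ be the functions in (S2) for $A$ and $B$. After $m$ is increased, (S2) holds for $AB$, $A^*$ and $D^{\pm1}AD^{\mp1}$ with the functions
\[
\sum_{|i|\le N}a_{2N,\ell-i}(\nu+i)\,b_{2N,i}(\nu),\qquad \cj{a_{N,-\ell}(\cj\nu+\ell)},\qquad \Big(1+\frac\ell\nu\Big)^{\pm(\beta+1)/2}a_{N,\ell}(\nu),
\]
respectively. In the first case, the omitted terms with $|i|>N$ contribute $O(e^{-cN})$ by (S1). For the diagonal matrix, use $a_{N,0}^t$.
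\end{proof}

\begin{lemma}\label{inversion}
Let $A\in\cS$. Suppose that every $A^{[n]}$ is invertible and that $\limsup_n\|(A^{[n]})^{-1}\|^{1/n}\le1$. Let $U$ be the upper triangular matrix whose $n$th column is the last column of $(A^{[n]})^{-1}$, continued by zeros. Then $U\in\cS$.
\end{lemma}

\begin{proof}
In this proof $c$ is the constant of Lemma \ref{criterion} for $A$. Let $n$ be large and let $J=\{j:n/2\le j\le n\}$. In the norm $\max_{j\in J}e^{c(n-j)/2}|y_j|$, the restriction of $A-I$ to $J\times J$ has operator norm $O(1/n)$. A Neumann series therefore gives a vector $y$, supported on $J$, with
\[
\sum_kA_{jk}y_k=\delta_{jn},\qquad |y_j-\delta_{jn}|\le \frac Cn\,e^{-c(n-j)/2}\qquad(j\in J).
\]
For $j<n/2$, (S1) gives $\sum_kA_{jk}y_k=O(e^{-cn/4})$. By the hypothesis on $(A^{[n]})^{-1}$, it follows that $U_{jn}-y_j=O(e^{-cn/5})$ for all $j\le n$. This proves (S1) for $U$, with $c/6$ in place of $c$.

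For (S2), consider the finite matrix
\[
\mathbf A(\nu)=\big(a_{N,\ell-i}(\nu+i)\big)_{-N\le\ell,i\le0},\qquad |\nu|>(m+1)N,
\]
and the vector $\mathbf e=(\delta_{\ell0})_{-N\le\ell\le0}$. The operator norm of $\mathbf A(\nu)-I$ is $O(1/|\nu|)$, uniformly in $N$, both for the maximum norm and for the norm $\max_\ell e^{c|\ell|/2}|y_\ell|$. So for large $N$ the vector $\mathbf A(\nu)^{-1}\mathbf e$ is analytic in $\nu$, and its $\ell$th entry is $\delta_{\ell0}+O(e^{-c|\ell|/2}/|\nu|)$.

Let $n>(m+1)N$ and $\mathbf u=(U_{n+i,n})_{-N\le i\le0}$. The equations $\sum_kA_{n+\ell,k}U_{kn}=\delta_{\ell0}$, together with (S1) for $U$ and (S2) for $A$, give $\mathbf A(n)\mathbf u=\mathbf e+O(e^{-cN/6})$ in the maximum norm. Hence $\mathbf u=\mathbf A(n)^{-1}\mathbf e+O(e^{-cN/6})$. This is (S2) for $\ell\le0$. For $\ell>0$ we take the zero function.
\end{proof}

\subsection{The Gram matrix}

For a complex measure $\eta$ on $\cj G$, let
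\[
T^\eta_{jk}=\kappa_k^2\int F_k\cj{F_j}\,d\eta.
\]
Near $\partial G$ we use the coordinates $\phi=e^{-s/2+i\theta}$. We consider measures that, in a neighborhood of $\partial G$, have the form
\begin{equation}\label{collar}
|g\circ\phi|^2\,d\eta=1_{\{s>0\}}\,s^\beta W(s,\theta)\,ds\,\frac{d\theta}{2\pi},
\end{equation}
where $W$ is analytic near $\{0\}\times\R\subset\C^2$, is $2\pi$-periodic in $\theta$, and satisfies $W(0,\theta)=1$. A positive measure has this form exactly when it belongs to $\cA_\beta$ and $v^*=g$. This is seen from the change of variables
\begin{equation}\label{Ww}
W(s,\theta)=\Big(\frac{1-e^{-s}}s\Big)^\beta e^{-s}\,\big(|g|^2\widetilde w\big)(e^{-s/2+i\theta}).
\end{equation}

\begin{proposition}\label{direct}
Assume \eqref{collar}, and write
\[
V(s,e^{i\theta}):=W(s,\theta+is/2)=\sum_{j\ge0}V_j(e^{i\theta})s^j.
\]
Then $T^\eta\in\cS$, and in an annulus around $\T$,
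\begin{equation}\label{watson}
\widehat{T^\eta_n}\simeq\sum_{j\ge0}\frac{\Gamma(\beta+1+j)}{\Gamma(\beta+1)}\,V_j\,n^{-j}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $a>0$ and $0<s_0\le a/4$ so small that $W$ is analytic for $|s|\le2s_0$ and $|\operatorname{Im}\theta|\le a$, that \eqref{collar} holds for $s<s_0$, and that $e^{-s_0/2-a}>\rho_1$. Let $W_\ell(s)$ be the $\ell$th Fourier coefficient of $W(s,\cdot)$. It is $O(e^{-a|\ell|})$. We claim that
\begin{equation}\label{gram}
\int F_k\cj{F_j}\,d\eta=\int_0^{s_0}s^\beta e^{-(j+k)s/2}W_{j-k}(s)\,ds+O(e^{-c(j+k)}).
\end{equation}
The part of $\cj G$ outside the collar $s<s_0$ contributes $O(e^{-(j+k)s_0/2})$. On the collar we insert \eqref{faber}. The term $\zeta^k\cj\zeta^j$ gives the integral in \eqref{gram}, and the term $E_k\cj{E_j}$ gives $O(\rho_1^{j+k})$. For fixed $s$, the function $\theta\mapsto E_k(e^{-s/2+i\theta})W(s,\theta)$ is analytic and $O(\rho_1^k)$ in $|\operatorname{Im}\theta|\le a$. So the term $E_k\cj\zeta^j$ gives $O(\rho_1^ke^{-aj})$. The remaining term is treated in the same way, and \eqref{gram} follows.

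Take $k=n$ and $j=n+\ell$ in \eqref{gram}, multiply by $\kappa_n^2\zeta^\ell$, and sum over $\ell\ge-n$. We have $V(s,\zeta)=\sum_\ell e^{-\ell s/2}W_\ell(s)\zeta^\ell$, and the terms with $\ell<-n$ are exponentially small. Thus, in a sufficiently thin annulus,
\[
\widehat{T^\eta_n}(\zeta)=\kappa_n^2\int_0^{s_0}s^\beta e^{-ns}V(s,\zeta)\,ds+O(e^{-cn}).
\]
Cauchy's estimates on $|s|\le2s_0$ show that, for all $s>0$ and $k\ge0$,
\[
\Big|1_{\{s<s_0\}}V(s,\zeta)-\sum_{j<k}V_j(\zeta)s^j\Big|\le C(s/s_0)^k.
\]
Integrate this against $\kappa_n^2s^\beta e^{-ns}ds$ over $(0,\infty)$. Since $\Gamma(\beta+1+k)\le C^{k+1}k!$, we obtain \eqref{watson}. Its leading term is $V_0=1$.
\end{proof}

\begin{proposition}\label{inverse}
If $T^\mu\in\cS$, then $\mu\in\cA_\beta$ and $v^*=g$.
\end{proposition}

\begin{proof}
Let $\widehat{T^\mu_n}\simeq\sum_jt_jn^{-j}$. Because $|t_j|\le C^{j+1}j!$, the series
\[
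V(s,\zeta)=\sum_{j\ge0}\frac{\Gamma(\beta+1)}{\Gamma(\beta+1+j)}\,t_j(\zeta)s^j
\]
defines an analytic function for small $|s|$ and $\zeta$ near $\T$. Put $W(s,\theta)=V(s,e^{i\theta+s/2})$. Let $\eta$ be given by \eqref{collar} on a thin collar, and let it vanish elsewhere. It suffices to show that $\mu=\eta$ near $\partial G$.

By Proposition \ref{direct}, $\widehat{T^\mu_n}$ and $\widehat{T^\eta_n}$ have the same analytic expansion. By \eqref{truncation}, they differ by $O(e^{-cn})$ in an annulus around $\T$. Taking Laurent coefficients and using $j+k\le2(k+|j-k|)$, we find $c_1>0$ such that
\[
\Big|\int F_k\cj{F_j}\,d(\mu-\eta)\Big|\le Ce^{-c_1(j+k)}.
\]
Fix $r$ with $\max\{\rho_1,e^{-c_1}\}<r<1$. If $f$ is analytic on $\cj G$, its series \eqref{faberseries} converges uniformly on $\cj G$, and $|c_k(f)|\le Cr^{-k}\|f\|_{L_r}$. Apply this to the powers of a conformal map $\varphi$ of $G$ onto $\D$. With $q=\|\varphi\|_{L_r}<1$, and with $\eta'$ the image of $\mu-\eta$ under $\varphi$, we get
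\[
\Big|\int_{\cj\D}\xi^k\cj\xi^j\,d\eta'(\xi)\Big|\le Cq^{j+k}.
\]

Fix $\ell\ge0$. The image of $\xi^\ell d\eta'$ under $\xi\mapsto|\xi|^2$ is a complex measure on $[0,1]$ whose $k$th moment is $O(q^{2k})$. Its Cauchy transform is therefore analytic outside the closed disk of radius $q^2$. By Stieltjes inversion, this measure vanishes on $(q^2,1]$. The same holds with $\cj\xi^\ell$ in place of $\xi^\ell$. So $\eta'$ annihilates $\xi^\ell f(|\xi|^2)$ and $\cj\xi^\ell f(|\xi|^2)$ for every continuous $f$ supported in $(q^2,1]$. By Fej\'er's theorem, $\eta'$ vanishes on $q<|\xi|\le1$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{maximal} and \ref{converse}}

For now, let $\mu$ be arbitrary, and fix $\beta$ and $g$. Put $e_n=\kappa_nF_n$, and define matrices $A$, $B$, $R$ by
\[
A_{jk}=\langle e_k,e_j\rangle,\qquad p_n=\sum_{k\le n}B_{kn}e_k,\qquad e_n=\sum_{k\le n}R_{kn}p_k.
\]
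The matrices $B$ and $R$ are upper triangular with positive diagonals, and
\[
R=B^{-1},\qquad A=R^*R,\qquad T^\mu=D^{-1}AD.
\]

\begin{proposition}\label{equivalence}
Each of the conditions $A\in\cS$, $B\in\cS$, $R\in\cS$ is equivalent to the condition that $\mu\in\cA_\beta$ and $v^*=g$.
\end{proposition}

\begin{proof}
For $A$, this follows from Lemma \ref{algebra} and Propositions \ref{direct} and \ref{inverse}.

Suppose $A\in\cS$, so that $\mu\in\cA_\beta$. By \eqref{pointeval} and \eqref{faberseries}, $\kappa_k|B_{kn}|=|c_k(p_n)|\le C_rr^{-k}$ for each $r\in(\rho_1,1)$. So the norm of $(A^{[n]})^{-1}=B^{[n]}(B^{[n]})^*$ grows subexponentially, and Lemma \ref{inversion} applies. The matrix it produces is $U=B\diag(B_{nn})$. Since $U_{nn}=B_{nn}^2$, Lemma \ref{algebra} gives $B=U\diag(U_{nn}^{-1/2})\in\cS$.

Suppose $B\in\cS$. The entries of $(B^{[n]})^{-1}=R^{[n]}$ satisfy $|R_{jk}|\le\|e_k\|_\mu\le C\kappa_k$, because the $F_k$ are uniformly bounded on $\cj G$. Lemma \ref{inversion}, applied to $B$, gives $R\in\cS$.

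Finally, if $R\in\cS$, then $A=R^*R\in\cS$ by Lemma \ref{algebra}.
\end{proof}

Set $Y=DBD^{-1}$ and $Z=D^{-1}R^*D$. Then $p_n=\kappa_n\sum_kY_{kn}F_k$ and $Z_{n+\ell,n}=\kappa_n\langle p_n,F_{n+\ell}\rangle$. From \eqref{faber} and \eqref{generating},
\begin{align}
\frac{p_n(\psi(\zeta))}{\kappa_n\zeta^ng(\zeta)}&=\widehat Y_n(\zeta)+\zeta^{-n}\sum_{k\le n}Y_{kn}E_k(\zeta),\label{Ysymbol}\\
\kappa_n\xi^{n+1}g(\xi)\psi'(\xi)\cC_n(\psi(\xi))&=\cj{\widehat Z_n(1/\cj\xi)}.\label{Zsymbol}
\end{align}

\begin{proof}[Proof of Theorem \ref{main}]
Take $g=v^*$. By Proposition \ref{equivalence} and Lemma \ref{algebra}, the matrices $R$, $Y$ and $Z$ belong to $\cS$.

We have $\lambda_n=\kappa_nB_{nn}=\kappa_n/R_{nn}$. So \eqref{HFaber} says that $1+H_n=\widehat{Z'_n}$, where $Z'=Z\diag(R_{nn}^{-1})\in\cS$. This function contains only nonnegative powers of $\zeta$. By the maximum principle, its expansion on a circle of radius greater than $1$ extends to the enclosed disk. This proves i).

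Likewise, $\widehat Y_n$ is a polynomial in $1/\zeta$, so its expansion holds on $|\zeta|\ge\rho$ for some $\rho<1$. By (S1), the last term of \eqref{Ysymbol} is bounded there by
\[
C\rho^{-n}\sum_{k\le n}e^{-c(n-k)}\rho_1^k.
\]
This is exponentially small if $\rho>\max\{\rho_1,e^{-c}\}$, and iii) follows.

By iii) and the maximum principle, $\tau_z\le r$ whenever $z\in G_r$ and $\rho\le r<1$. So $\tau_z<1$ throughout $G$, and Proposition \ref{representation} gives ii).

It remains to compute $h_1$. Since $W(0,\theta)$ is constant, \eqref{watson} and \eqref{Ww} give
\[
\chi_A(e^{i\theta})=(\beta+1)\,\partial_sW(0,\theta)=-\frac{\beta+1}2\Big(\beta+2+\sum_\ell u_\ell e^{i\ell\theta}\Big).
\]
On the other hand, $\chi_A=\chi_{R^*}+\chi_R$. Here $\chi_{R^*}$ has only nonnegative powers of $\zeta$, and $\chi_R$ has only nonpositive powers. The function $h_1=\chi_{Z'}$ vanishes at $0$ and differs from $\chi_{R^*}$ by a constant. It is therefore the part of $\chi_A$ with positive powers, which is \eqref{h1}.
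\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Condition a) implies b) by Theorem \ref{main}. It implies c) by \eqref{Zsymbol}, because $Z\in\cS$ is lower triangular.

Assume b), with leading term $b_0$, and take $g=b_0\circ\psi$. This function is analytic and zero-free on $\rho_1\le|\zeta|\le\infty$ for some $\rho_1\in(\rho,1)$. Also $g(\infty)>0$, since $\gamma_n>0$. The left side of \eqref{Ysymbol} has an analytic expansion on $|\zeta|\ge\rho_1$ with leading term $1$. By \eqref{faberseries}, $\widehat Y_n$ is its Laurent series with the powers below $\zeta^{-n}$ deleted. The deleted part is exponentially small on $|\zeta|\ge\sqrt{\rho_1}$. Thus $Y\in\cS$, hence $B\in\cS$, and Proposition \ref{equivalence} gives a).

Assume c), with leading term $f$, and take $g=1/(\psi'\cdot f\circ\psi)$. Again $g$ is analytic and zero-free on some set $\rho_1\le|\zeta|\le\infty$, with $g(\infty)>0$. By \eqref{Zsymbol}, $Z\in\cS$. Hence $R\in\cS$, and a) follows.
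\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
Admissible domains exist by Theorem \ref{main} iii). Let $\Omega$ be one, and put $X_n=p_n/(\kappa_n\phi^n)$. The functions $n^{-1}\log|X_n|$ are subharmonic in $\Omega$. By \eqref{growth} and \eqref{exterior}, they are locally uniformly bounded above, and their upper limit is at most $0$ at every point. Hartogs' lemma then gives $\limsup_n\|X_n\|_E^{1/n}\le1$ for each compact $E\subset\Omega$. The other hypothesis of Lemma \ref{propagation} holds on any closed disk outside $\cj G$, by \eqref{exterior} and \eqref{models}. So \eqref{exterior} holds on compact subsets of $\Omega$, with analytic coefficients.

In particular, $p_{n+1}/p_n\to\phi$ at the finite points of $\Omega$ outside the discrete zero set of $b_0$. The continuations of $\phi$ to two admissible domains therefore agree on their intersection. It follows that the union $\Omega_\mu$ of all admissible domains is admissible.

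Let $z_0\in\partial\Omega_\mu$. Suppose that an open disk $\Delta\subset G$ centered at $z_0$ contains no zero of $p_n$ for all large $n$. The functions $n^{-1}\log|p_n|$ are then harmonic and uniformly bounded above in $\Delta$. They converge to $\log|\phi|$ at the points of $\Delta\cap\Omega_\mu$ where $b_0\ne0$. By Harnack's theorem and the identity principle, they converge locally uniformly in $\Delta$ to a harmonic function $u$.

Fix a closed disk $U\subset\Delta\cap\Omega_\mu$. Let $\widetilde\phi$ be the analytic function in $\Delta$ with $|\widetilde\phi|=e^u$ and $\widetilde\phi=\phi$ on $U$. Lemma \ref{propagation} applies to $p_n/(\kappa_n\widetilde\phi^n)$ in $\Delta$, and the leading term is not identically zero. So $p_{n+1}/p_n\to\widetilde\phi$ outside a discrete subset of $\Delta$. Hence $\widetilde\phi=\phi$ on all of $\Delta\cap\Omega_\mu$. Since $\tau_z=|\widetilde\phi(z)|$ in $\Delta$, the domain $\Omega_\mu\cup\Delta$ is admissible. This contradicts $z_0\notin\Omega_\mu$.
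\end{proof}

\section{Proof of Theorem \ref{holder}}

Here $F_n$ denotes the Faber polynomial for $g\equiv1$. Fix $\rho\in(\rho_1,1)$ such that $\mu$ has its H\"older density outside $G_\rho$, and let $\mathcal R=\{\rho<|\zeta|<1\}$. Write $v=\sum_jv_j\zeta^j$ and $v^*=\sum_kg_k\zeta^{-k}$. Both functions are bounded.

On $\T$, the function $\log v^*$ is obtained from $\log\widetilde w$ by a bounded Fourier multiplier, and its real part is bounded. So the $L^2$ modulus of continuity of $v^*$ is $O(t^\alpha)$. Averaging Parseval's identity over shifts in $(0,t)$ gives
\begin{equation}\label{tail}
\sum_k|g_k|^2\min\{1,kt\}^2\le Ct^{2\alpha},\qquad 0<t\le1.
\end{equation}

Put $q=\sum_{k\le n/2}g_kF_{n-k}$ and $q_0(\zeta)=\sum_{k\le n/2}g_k\zeta^{n-k}$. By \eqref{faber}, $q$ is $O(e^{-cn})$ on $\cj G_\rho$, and $q\circ\psi-q_0$ is $O(e^{-cn})$ on $|\zeta|\ge\rho$. For $\zeta=re^{i\theta}\in\mathcal R$, \eqref{tail} gives
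\begin{align*}
\int_0^{2\pi}\big|q_0(\zeta)-\zeta^nv^*(e^{i\theta})\big|^2\frac{d\theta}{2\pi}
&=\sum_{k\le n/2}|g_k|^2r^{2n-2k}(1-r^k)^2+r^{2n}\sum_{k>n/2}|g_k|^2\\
&\le Cr^n\big((1-r)^{2\alpha}+n^{-2\alpha}\big).
\end{align*}
Moreover, $\widetilde w(\zeta)=\widetilde w(e^{i\theta})+O((1-r)^\alpha)$, and $v^*\widetilde w=v$ almost everywhere on $\T$. So the norm of $q_0\widetilde w-\zeta^nv(e^{i\theta})$ in $L^2(\mathcal R,d\sigma)$ is $O(n^{-1/2-\alpha})$. By the Cauchy--Schwarz inequality, for every $f\in A^2_\mu$,
\begin{equation}\label{almost}
\langle q,f\rangle=\int_{\mathcal R}\zeta^nv(e^{i\theta})\,\cj{f(\psi(\zeta))}\,d\sigma(\zeta)+O\big(n^{-1/2-\alpha}\|f\|_\mu\big).
\end{equation}
By \eqref{faber}, the integral vanishes when $f$ is a polynomial of degree less than $n$. For $f=F_{n+j}$ with $j\ge0$, it equals $2v_j(1-\rho^{2n+j+2})/(2n+j+2)$.

The polynomials $P=p_n/\lambda_n$ and $q$ have the same leading coefficient. Hence $\|q-P\|_\mu^2=\langle q,q-P\rangle$, and \eqref{almost} gives
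\begin{equation}\label{qP}
\|q-P\|_\mu=O(n^{-1/2-\alpha}).
\end{equation}
We also have $\|F_{n+j}\|_\mu=O(n^{-1/2})$. Therefore, uniformly in $j\ge0$,
\[
n\langle P,F_{n+j}\rangle=v_j+O\big((j+1)n^{-\alpha}\big).
\]
By \eqref{defH} and \eqref{generating}, locally uniformly in $\D$,
\begin{equation}\label{Hholder}
v(\zeta)(1+H_n(\zeta))=\lambda_n^2\sum_{j\ge0}\langle P,F_{n+j}\rangle\zeta^j=\frac{\lambda_n^2}n\big(v(\zeta)+O(n^{-\alpha})\big).
\end{equation}
Setting $\zeta=0$ gives $\lambda_n^2/n=1+O(n^{-\alpha})$. It follows that $H_n=O(n^{-\alpha})$.

For $f\in A^2_\mu$, the numbers $c_k(f)$ are Laurent coefficients of $f\circ\psi$ in $\mathcal R$, so
\begin{equation}\label{parseval}
\sum_{k\ge0}\frac{|c_k(f)|^2}{k+1}\le C\|f\|_\mu^2.
\end{equation}
Take $f=q-P$ and $r>1$. By \eqref{faber}, \eqref{qP} and \eqref{parseval}, $f(\psi(\zeta))=O(n^{-\alpha}|\zeta|^n)$ on $|\zeta|\ge r$. On the same set, $q(\psi(\zeta))/\zeta^n=v^*(\zeta)+O(e^{-cn})$. This proves the exterior formula.

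Now take $f=K(\cdot,z)$. By \eqref{faber} and \eqref{parseval}, the Faber series of $f$ converges in $A^2_\mu$. Hence
\[
p_n(z)=\langle p_n,f\rangle=\sum_{k\ge n}\cj{c_k(f)}\,\langle p_n,F_k\rangle.
\]
By the first equality in \eqref{Hholder}, the expression under the limit in \eqref{abel} equals $\lambda_n\sum_k\cj{c_k(f)}\langle p_n,F_k\rangle r^{2k}$. Abel's theorem gives \eqref{abel}.

Finally, let $G=\D$ and $w(z)=1+\frac12(1-|z|^2)^\alpha\operatorname{Re}z$. Then $v=1$ and $q=z^n$. We have
\[
\langle z^n,z^{n+1}\rangle=\frac14\int_0^1t^{n+1}(1-t)^\alpha dt\sim\frac{\Gamma(1+\alpha)}{4n^{1+\alpha}},
\]
while \eqref{qP} gives
\[
\langle P-z^n,z^{n+1}\rangle=\int_\D(P-z^n)\,\cj z^{\,n+1}(w-1)\,d\sigma=O(n^{-1-2\alpha}).
\]
By \eqref{Hholder}, $H_n'(0)=\lambda_n^2\langle P,z^{n+1}\rangle\sim\frac14\Gamma(1+\alpha)\,n^{-\alpha}$. \qed

\end{document}
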